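\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Var}{Var}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Faces of the convex minorant in the long run]{How many faces does the convex minorant of a random walk have in the long run?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F_n$ be the number of faces of the convex minorant of the first $n$ steps of a one-dimensional random walk. We determine the almost sure limit points of $F_n/\log n$ for every nondegenerate increment law, and we give a series test that is necessary and sufficient for $F_n/\log n\to1$ almost surely. The limit points fill the interval $[1/2,\,2.2955\ldots]$ if the variance is finite, and the interval $[0,e^{\gamma}]$ for the Cauchy walk. The proofs rest on the representation of the faces by the cycles of a uniform random permutation.
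\end{abstract}

\keywords{convex minorant, random permutation, random walk, strong law of large numbers}
\subjclass[2020]{Primary: 60G50, 60F15; Secondary: 60D05.}

\maketitle

\section{Introduction and main results}

Let $\xi,\xi_1,\xi_2,\ldots$ be independent and identically distributed real random variables, and put $S_0:=0$ and $S_n:=\xi_1+\cdots+\xi_n$. The convex minorant at time $n$ is the greatest convex function on $[0,n]$ whose value at each integer $k$ is at most $S_k$. Its graph is a broken line. We call the maximal segments of this line \emph{faces} and denote their number by $F_n$. The \emph{length} of a face is always measured along the time axis. We assume that the law of $\xi$ is continuous until Section~\ref{sec:atoms}, where this assumption is removed.

Sparre Andersen \cite{SA} showed that $F_n$ is distributed like the number of cycles of a uniform random permutation of $n$ elements. Hence $F_n/\log n\to1$ in probability, whatever the law of $\xi$. In this paper we describe the behavior of $F_n/\log n$ along a single trajectory. We do so for every increment law, and we evaluate the answer in three regimes:
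\begin{itemize}
\item[(A)] $\xi$ is attracted to a stable law of index $\alpha\in(1,2]$, so that $(S_n-n\E\xi)/A_n$ converges in law to a stable variable $\mathcal S$ for suitable $A_n>0$;
\item[(B)] $S_n/n$ converges in law to a Cauchy distribution;
\item[(C)] $\xi$ is attracted to a stable law of index $\alpha\in(0,1)$, so that $S_n/A_n$ converges in law to a stable variable $\mathcal S$ for suitable $A_n>0$.
\end{itemize}
In cases (A) and (C) we write $\rho:=\P\{\mathcal S>0\}$. Results for the concave majorant follow on replacing $\xi$ by $-\xi$. We state the theorems first and discuss earlier work afterwards.

The answer depends only on the marginal laws of the walk. Define a measure $\lambda$ on $\N\times\R$, and its partial sums, by
\[
\lambda(\{k\}\times I):=\frac1k\,\P\Big\{\frac{S_k}{k}\in I\Big\},\qquad \Lambda_d(I):=\sum_{k\le d}\lambda(\{k\}\times I).
\]
We abbreviate $\Lambda_d((-\infty,s])$ to $\Lambda_d(s)$. The total mass of $\Lambda_d$ is $H_d:=\sum_{k\le d}1/k$. The lower limit is governed by the series
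\begin{equation}\label{eq:series}
\Sigma(c):=\sum_{k\ge2}\frac1k\,\P\Big\{\Lambda_k\Big(\frac{S_k}{k}\Big)\le c\log k\Big\},\qquad c_-:=\inf\{c>0:\Sigma(c)=\infty\}.
\end{equation}

The upper limit is the value of a deterministic optimization problem. Let $h(x):=x\log x-x+1$ for $x\ge0$. A \emph{$K$-step plan of size $n$} consists of slopes, lengths and factors
\[
-\infty=s_0<s_1<\cdots<s_K=\infty,\qquad n\ge d_1\ge\cdots\ge d_K\ge1,\qquad x_1,\ldots,x_K\ge1 .
\]
With $I_i:=(s_{i-1},s_i]\cap\R$, put
\begin{equation}\label{eq:abc}
a_i:=\Lambda_{d_i}(I_i),\qquad b_i:=\sum_{u<i}a_u-\Lambda_{d_i}(s_{i-1}),\qquad C_i:=\sum_{u\le i}a_u\,h(x_u).
\end{equation}
Thus $b_i$ is the $\lambda$-measure of $\bigcup_{u<i}(d_i,d_u]\times I_u$, and $0=b_1\le\cdots\le b_K\le H_n$. The plan is \emph{admissible} if $C_i\le b_i$ for all $i$, and its \emph{value} is $\sum_i a_ix_i$. Let $V_{n,K}$ be the supremum of the values of admissible plans of size $n$ with at most $K$ steps, and let
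\begin{equation}\label{eq:cplus}
c_+:=\sup_{K\in\N}\ \limsup_{n\to\infty}\frac{V_{n,K}}{\log n}.
\end{equation}

\begin{theorem}\label{thm:general}
Almost surely, the set of limit points of $F_n/\log n$ is the interval $[c_-,c_+]$. Moreover, $0\le c_-\le1\le c_+\le e$.
\end{theorem}

The series alone decides whether this interval is a single point.

\begin{theorem}\label{thm:slln}
The strong law $F_n/\log n\to1$ a.s.\ holds if and only if $\Sigma(c)<\infty$ for every $c<1$. In particular, it fails for every symmetric increment law.
\end{theorem}

In the three regimes both constants can be computed. For $\rho\in(0,1)$, let $x_\rho$ be the root in $(1,\infty)$ of $\rho\,h(x)=1$. We write $\gamma$ for Euler's constant.

\begin{theorem}\label{thm:stable}
\begin{itemize}
\item[(a)] In case \textup{(A)}, $c_-=1-\rho$ and $c_+=1-\rho+\rho x_\rho$. In particular, if $\E\xi^2<\infty$, then almost surely
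\[
\liminf_{n\to\infty}\frac{F_n}{\log n}=\frac12,\qquad \limsup_{n\to\infty}\frac{F_n}{\log n}=\frac{1+x_{1/2}}2=2.2955\ldots
\]
\item[(b)] In case \textup{(B)}, $c_-=0$ and $c_+=e^{\gamma}=1.7810\ldots$
\item[(c)] In case \textup{(C)} with $\rho<1$, we have $c_-=0$ and
\[
c_+=\begin{cases} e(1-\rho), & 0\le\rho\le 1/e,\\[2pt] \dfrac{1-\rho}{\rho\log(1/\rho)}, & 1/e<\rho<1.\end{cases}
\]
If $\rho=1$, then $c_+=1$. If $\xi$ is bounded from below, then also $c_-=1$.
\end{itemize}
\end{theorem}

So each of the four bounds in Theorem~\ref{thm:general} is attained, and the strong law does hold for some walks.

\begin{remark}
The law of $F_n$ is also that of the number of records among $\xi_1,\ldots,\xi_n$; see Goldie \cite{Goldie} and Steele \cite{Steele}. For records the strong law is classical \cite{Renyi}, which raises the question of whether faces obey it too. The closest earlier result is due to Qiao and Steele \cite{QS}. They constructed one continuous increment law for which $F_n$ takes every positive integer value infinitely often, almost surely. Their example shows that the marginal laws of $F_n$ do not determine its pathwise behavior, but it does not say what that behavior is for a given walk. To our knowledge the limit points of $F_n/\log n$ had not been determined even for Gaussian increments, and no criterion for the strong law was available.

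The quantity $F_n$ is also the stack height in the pool-adjacent-violators algorithm, and it governs the memory used by the online changepoint method of Romano et al.\ \cite{Romano}, who bound the expected memory. The constant $c_+$ describes the peaks of the stack height during one run.
\end{remark}

\begin{remark}
Our starting point is the approach of Alsmeyer, Kabluchko, Marynych and Vysotsky \cite{AKMV} to the arc length of the minorant. They write an additive functional of the faces as a sum over the cycles of a permutation and compare the cycle counts with independent Poisson variables. The Poisson form of the representation that we use is that of Abramson and Pitman \cite{AP}. It concerns one time $n$ at a time, so the work below consists in relating different times.

Two further ideas are borrowed. Increasing the slope splits the excursions of a path above its supporting lines, as in the fragmentation of Bertoin \cite{Bertoin}. Constraints of the form $C_i\le b_i$, and the second moment method for proving them sharp, are familiar from generalized random energy models and inhomogeneous branching random walks \cite{BK,Mallein}. The extreme value $e$ is also the height constant of the random recursive tree \cite{Devroye}.
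\end{remark}

\section{Proofs explained}

\subsection{Faces and cycles}

We use the following combinatorial fact, which goes back to \cite{SA,Spitzer}; see also \cite{AP,Steele}. Let $z_1,\ldots,z_n$ be real numbers such that distinct nonempty subsets of indices give distinct averages. Use them, in uniformly random order, as the increments of a path. Put two indices in the same block if their increments lie over the same face. \emph{The resulting partition has the law of the cycle partition of a uniform random permutation.} Indeed, the order of the blocks is dictated by their averages. By the cycle lemma, exactly $(|B|-1)!$ orderings of a block $B$ keep the path above its chord.

Let $\cF_n$ be the collection of pairs (length, slope) of the faces at time $n$, with $\cF_0$ empty. A uniform permutation of $n$ elements has $m_k$ cycles of length $k$ for each $k$ with probability $\prod_k(k^{m_k}m_k!)^{-1}$, provided $\sum_k km_k=n$. Hence, for every measurable $g\ge0$,
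\begin{equation}\label{eq:Q}
\sum_{n\ge0}\E g(\cF_n)=\sum_{y\ge0}\frac1{y!}\int g(\{f_1,\ldots,f_y\})\,\lambda(\dd f_1)\cdots\lambda(\dd f_y)=:\int g\,\dd Q .
\end{equation}
The $n$th term on the left corresponds to the collections of total length $n$. The measure $Q$ is an unnormalized Poisson law, and it factorizes over disjoint subsets of $\N\times\R$.

By \eqref{eq:Q}, the $y$th factorial moment measure of $\cF_n$ is the restriction of $\lambda^{\otimes y}$ to the tuples of total length at most $n$. Let $N$ be the number of points of $\cF_n$ in a Borel set $B\subset[1,n]\times\R$. Its mean is $\lambda(B)$ and its $y$th factorial moment is at most $\lambda(B)^y$. Therefore
\begin{equation}\label{eq:moments}
\E N=\lambda(B),\qquad \Var N\le\lambda(B),\qquad \P\{N\ge1\}\ge\frac{\lambda(B)}{1+\lambda(B)},\qquad \E e^{N}\le e^{(e-1)\lambda(B)} .
\end{equation}

Different times are related through the total length $\kappa_m(s)$ of the faces at time $m$ with slope at most $s$. In particular $\kappa_m(-\infty)=0$ and $\kappa_m(\infty)=m$. Two elementary properties will be used repeatedly.
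\begin{itemize}
\item[(G1)] $\kappa_m(s)$ is the unique integer $\kappa\in[0,m]$ such that, within $[0,m]$, all chords of the walk ending at $\kappa$ have slope at most $s$ and all chords starting at $\kappa$ have slope greater than $s$. It therefore plays the same role for every subinterval of $[0,m]$ that contains it.
\item[(G2)] With $\kappa=\kappa_m(s)$, the minorants of the walk on $[0,\kappa]$ and on $[\kappa,m]$ consist of the faces in $\cF_m$ with slope at most $s$ and greater than $s$, respectively.
\end{itemize}

\subsection{Where the two constants come from}

This subsection is a guide only, and the proofs do not depend on it.

Suppose that a long face of length $k$ and slope $s$ appears. At its right endpoint the minorant consists of that face and of about $\Lambda_k(s)$ faces of smaller slope. So $\Sigma(c)$ counts the opportunities for $F_n/\log n$ to fall to $c$, and $c_-$ is a Borel--Cantelli threshold.

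For the upper limit, read the faces in order of slope. A plan asks for $x_i$ times the usual number $a_i$ of faces with slope in $I_i$ and length at most $d_i$. Meeting the first $i$ requests has probability about $e^{-C_i}$. The number of different attempts at the $i$th request is about $e^{b_i}$. They correspond to the possible values of $\kappa_m(s_{i-1})$ that remain in place for $d_i$ further steps. A plan can be realized precisely when it never runs out of attempts.

\section{Proofs}

Throughout, $L:=\log n$ with $n\ge3$, so that $H_n\le2L$.

\subsection{Auxiliary results}

Let $F_-$ and $F_+$ be the lower and upper limits of $F_n/\log n$.

\begin{lemma}\label{lem:01}
The variables $F_-$ and $F_+$ are a.s.\ constant, and the limit points of $F_n/\log n$ fill the interval $[F_-,F_+]$.
\end{lemma}

\begin{proof}
A vertex of the minorant on $[0,n]$ that lies in $(k,n]$ is also a vertex of the minorant on $[k,n]$. Hence $F_\pm\le F_\pm^{(k)}$, where $F_\pm^{(k)}$ is defined from $\xi_{k+1},\xi_{k+2},\ldots$ Both sides have the same law, so they are a.s.\ equal. Kolmogorov's zero--one law gives the first claim. The second follows from $F_{n+1}\le F_n+1$.
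\end{proof}

\begin{lemma}\label{lem:persist}
Let $p_r(s)$ be the probability that all faces at time $r\ge0$ have slope greater than $s$. Then $p_r(s)\le e^{1-\Lambda_r(s)}$.
\end{lemma}

\begin{proof}
By (G1), $p_r(s)$ is nonincreasing in $r$. So \eqref{eq:Q} gives
\[
(r+1)\,p_r(s)\le\sum_{k=0}^rp_k(s)\le e^{H_r-\Lambda_r(s)},
\]
and $e^{H_r}\le e(r+1)$.
\end{proof}

For $x\ge0$ and $\theta>0$ we have
\begin{equation}\label{eq:young}
\theta x\le h(x)+e^\theta-1,\qquad\text{with equality if }x=e^\theta .
\end{equation}
Consequently, for sums over any set of indices,
\begin{equation}\label{eq:young2}
\sum a_i\le A\ \text{ and }\ \sum a_ih(x_i)\le C\qquad\text{imply}\qquad\sum a_ix_i\le\frac{A(e^\theta-1)+C}{\theta}.
\end{equation}

\begin{lemma}\label{lem:trim}
Let $a_i\ge0$ and $x_i\ge1$ for $i\le K$. Define $C_i$ by \eqref{eq:abc}, and suppose that $\sum a_i\le2L$ and $C_K\le3L$.
\begin{itemize}
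\item[(i)] For $R\ge e^2$, replacing each $x_i$ by $\min(x_i,R)$ lowers $\sum a_ix_i$ by at most $6L/\log R$.
\item[(ii)] For $\delta\in(0,1]$, there are $x_i'\in[1,x_i]$ with $C_i'=(C_i-\delta L)^+$ for all $i$ and $\sum a_i(x_i-x_i')\le3\sqrt\delta L$. Moreover, $x_i'=1$ whenever $C_i'=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) holds because $x\le2h(x)/\log R$ for $x>R$.

For (ii), put $C_0':=0$ and define $x_i'\in[1,x_i]$ by $a_ih(x_i')=C_i'-C_{i-1}'$, taking $x_i'=1$ if $a_i=0$. Let $z_i:=x_i-x_i'$. Since $h$ is convex and $h(1)=0$, we have $h(1+z_i)\le h(x_i)-h(x_i')$. Hence $\sum a_ih(1+z_i)\le\delta L$. For $\theta\le1$, \eqref{eq:young} gives $\theta z\le h(1+z)+\theta^2$. Take $\theta=\sqrt\delta$ and sum over $i$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}

For $c>1$ we have $H_k\le c\log k$ eventually, so $c_-\le1$. The one-step plan with $d_1=n$ and $x_1=1$ shows that $c_+\ge1$. By \eqref{eq:young2} with $A=C=H_n$ and $\theta=1$, we have $c_+\le e$. In view of Lemma~\ref{lem:01}, it remains to prove the following three propositions.

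\begin{proposition}\label{prop:liminf}
$F_-=c_-$.
\end{proposition}

\begin{proof}
Since $F_n/\log n\to1$ in probability, $F_-\le1$. It thus suffices to show, for $c\in(0,1)$, that $\Sigma(c)<\infty$ implies $F_-\ge c$, and that $\Sigma(c)=\infty$ implies $F_-\le c$.

Let $q_k(c)$ be the largest $s$ with $\Lambda_k(s)=c\log k$. It exists because $\Lambda_k$ has no atoms, and
\[
\Sigma(c)=\sum_{k\ge2}\lambda\big(\{k\}\times(-\infty,q_k(c)]\big).
\]
Fix $r>1$ and put $n_j:=\lceil\exp(r^j)\rceil$. For a constant $c'\in(0,1)$ to be chosen, let
\[
\sigma_j:=q_{n_{j+1}}(c'),\qquad m_j:=\kappa_{n_{j+1}}(\sigma_j),\qquad \Pi_j(d):=\lambda\big((d,n_{j+1}]\times(-\infty,\sigma_j]\big).
\]
By (G2), $F_{m_j}$ is the number of faces at time $n_{j+1}$ with slope at most $\sigma_j$. Its mean is $c'\log n_{j+1}$, which grows geometrically in $j$. So \eqref{eq:moments}, Chebyshev's inequality and the Borel--Cantelli lemma give
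\begin{equation}\label{eq:Fmj}
F_{m_j}/\log n_{j+1}\to c'\quad\text{a.s.}
\end{equation}
In what follows, $j$ is large.

\smallskip
\emph{The convergent case.} Take $c':=c/r^3$. For $n_{j-1}<k\le n_{j+1}$ we have $\Lambda_k(\sigma_j)\le c'\log n_{j+1}\le c\log k$, that is, $\sigma_j\le q_k(c)$. Hence $\sum_j\Pi_j(n_{j-1})<\infty$. Almost surely, for large $j$, all faces counted by $F_{m_j}$ then have length at most $n_{j-1}$. By \eqref{eq:Fmj}, $m_j\le n_{j-1}F_{m_j}\le n_j$. By (G1) and (G2), $F_m\ge F_{m_j}$ for all $m\in[n_j,n_{j+1}]$. So $F_-\ge c/r^3$, and we let $r\downarrow1$.

\smallskip
\emph{The divergent case.} Take $r$ so close to $1$ that $c':=c+r-1<1$. For $n_j<k\le n_{j+1}$,
\[
\Lambda_{n_{j+1}}(q_k(c))\le c\log k+\log(n_{j+1}/n_j)\le c'\log n_{j+1}.
\]
Hence $q_k(c)\le\sigma_j$, and $\sum_j\Pi_j(n_j)=\infty$. We claim that
\begin{equation}\label{eq:io}
\P\{m_j>n_{j-1}\text{ for infinitely many }j\}>0 .
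\end{equation}
By \eqref{eq:Fmj} and Lemma~\ref{lem:01}, this gives $F_-\le c'r^2$, and letting $r\downarrow1$ finishes the proof.

By \eqref{eq:moments},
\begin{equation}\label{eq:mjlower}
\P\{m_j>d\}\ge\frac{\Pi_j(d)}{1+\Pi_j(d)} .
\end{equation}
If $\Pi_j(n_{j-1})$ does not tend to $0$, then \eqref{eq:io} follows from Fatou's lemma. So assume that $\Pi_j(n_{j-1})\le1$ for large $j$. Keep only the large $j$ with $\Pi_j(n_j)\ge j^{-2}$, and among these only one parity class, chosen so that $\sum\Pi_j(n_j)$ still diverges.

Put $g_j:=\log^2n_j$ and $P_j:=\lceil2\log_2j\rceil$. Then $g_j^{P_j}=e^{O(j\log j)}\le n_j/n_{j-1}$. As $p$ runs from $0$ to $P_j$, the numbers $\Pi_j(n_jg_j^{-p})$ stay in $[j^{-2},1]$, so they cannot more than double at every step. Thus there is $D_j$ with
\[
g_jn_{j-1}\le D_j\le n_j,\qquad \Pi_j(D_j/g_j)\le2\,\Pi_j(D_j).
\]
Let $G_j:=\{m_j>D_j\}$. By \eqref{eq:mjlower}, $\P(G_j)\ge\Pi_j(D_j)/2$, and so $\sum\P(G_j)=\infty$.

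Let $i\le j-2$ and $T:=n_{i+1}$, so that $T\le D_j/2$. The event $G_i$ depends only on $\xi_1,\ldots,\xi_T$. On $G_j$, by (G1), the faces of slope at most $\sigma_j$ of the minorant on $[T,n_{j+1}]$ have total length $m_j-T>D_j/2$. So one of them is longer than $D_j/g_j$, or there are more than $g_j/2$ of them. This last event is independent of $G_i$. By \eqref{eq:moments}, its probability is at most
\[
\Pi_j(D_j/g_j)+\exp\big((e-1)H_{n_{j+1}}-g_j/2\big)\le2\,\Pi_j(D_j)+j^{-2}\le6\,\P(G_j).
\]
Hence $\P(G_i\cap G_j)\le6\,\P(G_i)\P(G_j)$ for all retained $i\ne j$. Together with $\sum\P(G_j)=\infty$, this implies by the Kochen--Stone lemma \cite{KS} that infinitely many $G_j$ occur with probability at least $1/6$. This proves \eqref{eq:io}.
\end{proof}

\begin{proposition}\label{prop:upper}
$F_+\le c_+$.
\end{proposition}

\begin{proof}
Fix $R\ge e^2$, $\delta\in(0,1/2]$ and an integer $K\ge2h(R)/\delta$. Let $n$ run through the powers of two. Choose $s_1,\ldots,s_{K-1}$ so that $\Lambda_n(I_i)=H_n/K$ for all $i$. By \eqref{eq:moments},
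\[
\P\Big\{\max_{m\le n}F_m>4L\Big\}\le n\,e^{(e-1)H_n-4L}=O(n^{e-4}),
\]
so a.s.\ this event occurs for only finitely many $n$.

The \emph{profile} of a time $m\le n$ is the sequence $(d_i,y_i)_{i\le K}$ defined as follows. The number $d_i$ is the least of $1,2,4,\ldots$ that is at least $m-\kappa_m(s_{i-1})$, and $y_i$ is the number of faces at time $m$ with slope in $I_i$. Then $n\ge d_1\ge\cdots\ge d_K\ge1$, and the faces counted by $y_i$ have length at most $d_i$. There are $O(L^{2K})$ profiles with all $y_i\le4L$.

Fix a profile. Define $a_i$, $b_i$ and $C_i$ by \eqref{eq:abc} with $x_i:=y_i/a_i$, and put $b_{K+1}:=\sum_ua_u$. If $a_i=0$ we may assume that $y_i=0$, and we put $x_i:=1$. We claim that, for every $i\le K$,
\begin{equation}\label{eq:first}
\P\{\text{some }m\le n\text{ has this profile}\}\le e^2\exp(b_{i+1}-C_i).
\end{equation}

Suppose that $m$ has the profile, and let $\kappa:=\kappa_m(s_i)$. By (G2), $\cF_\kappa$ consists of exactly $y_u$ points of $[1,d_u]\times I_u$ for each $u\le i$. By \eqref{eq:Q}, the probabilities of this event, summed over all integers $\kappa\ge0$, add up to
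\[
\prod_{u\le i}\frac{a_u^{y_u}}{y_u!}\le\prod_{u\le i}\Big(\frac{ea_u}{y_u}\Big)^{y_u}=\exp\Big(\sum_{u\le i}a_u-C_i\Big).
\]
This proves \eqref{eq:first} for $i=K$. For $i<K$, we also have $m-\kappa\ge r:=\lfloor d_{i+1}/2\rfloor$. So, by (G1), all faces of the minorant on $[\kappa,\kappa+r]$ have slope greater than $s_i$. For each fixed $\kappa$ this event is independent of $\cF_\kappa$. By Lemma~\ref{lem:persist} and the bound $H_{d_{i+1}}-H_r\le1$, its probability is at most $\exp(2-\Lambda_{d_{i+1}}(s_i))$. Multiplying the two bounds gives \eqref{eq:first}.

The numbers $L^{2K}n^{-\delta}$ are summable along the powers of two. Hence, a.s.\ for large $n$, the profile of every $m\le n$ satisfies
\begin{equation}\label{eq:almost}
C_i\le b_{i+1}+\delta L\qquad\text{for all }i\le K.
\end{equation}
Note that $F_m=\sum a_ix_i$. We now turn the profile into an admissible plan.

First raise to $1$ all the $x_i$ that are smaller than $1$. This does not decrease the value and it preserves \eqref{eq:almost}. Next cap the $x_i$ at $R$, using Lemma~\ref{lem:trim}(i). After this, $a_ih(x_i)\le h(R)H_n/K\le\delta L$, and so
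\[
C_i\le C_{i-1}+\delta L\le b_i+2\delta L\qquad\text{for all }i\le K,
\]
where $C_0:=0$. Finally, Lemma~\ref{lem:trim}(ii) with $2\delta$ in place of $\delta$ produces an admissible plan. Therefore
\[
\max_{m\le n}F_m\le V_{n,K}+\Big(\frac6{\log R}+3\sqrt{2\delta}\Big)L .
\]
Since $R$ and $\delta$ are arbitrary, $F_+\le c_+$.
\end{proof}

\begin{proposition}\label{prop:lower}
$F_+\ge c_+$.
\end{proposition}

\begin{proof}
Fix $K$, a large integer $R$ and a small $\delta>0$. Take an admissible plan of size $n$ with value at least $V_{n,K}-1$. We may assume that the $d_i$ are integers, and for ease of notation that the plan has exactly $K$ steps. Apply parts (i) and (ii) of Lemma~\ref{lem:trim} in turn. The new plan has all $x_i\le R$, its value $v$ satisfies
\begin{equation}\label{eq:v}
v\ge V_{n,K}-1-\Big(\frac6{\log R}+3\sqrt\delta\Big)L,
\end{equation}
and for every $i$,
\begin{equation}\label{eq:slack}
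\text{either}\quad x_1=\cdots=x_i=1\quad\text{or}\quad C_i\le b_i-\delta L .
\end{equation}

Let $\cC_i$ be the set of finite collections of points of $[1,d_i]\times I_i$ whose total length is at most $4Rd_i$ and whose cardinality $N$ satisfies $|N-a_ix_i|\le2\sqrt{a_ix_i}$. Put $w_i:=Q(\cC_i)$. Consider a Poisson process on $[1,d_i]\times I_i$ with intensity $x_i\lambda$. Its expected total length is at most $Rd_i$. By the inequalities of Markov and Chebyshev, it belongs to $\cC_i$ with probability at least $1/2$. On collections in this box, the density of $Q$ with respect to the law of this process is $e^{a_ix_i}x_i^{-N}$. Hence
\[
w_i\ge\tfrac12\exp\big(a_i-a_ih(x_i)-2\sqrt{a_ix_i}\,\log x_i\big).
\]
The last term in the exponent vanishes if $x_i=1$, and it is $O(\sqrt L)$ in any case. So \eqref{eq:slack} gives, for large $n$ and all $i$,
\begin{equation}\label{eq:w}
w_1\cdots w_i\ge2^{-K}\exp\Big(\sum_{u\le i}a_u-b_i\Big)=2^{-K}e^{\Lambda_{d_i}(s_i)} .
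\end{equation}

Call $m\ge0$ \emph{good} if, for every $i$, the faces at time $m$ with slope in $I_i$ form an element of $\cC_i$. Let $Z$ be the number of good times. By \eqref{eq:Q} and \eqref{eq:w},
\[
\E Z=w_1\cdots w_K\ge2^{-K}.
\]

Fix $m$ and let $m'>m$ be good. Let $i$ be the least index for which $\kappa:=\kappa_{m'}(s_i)$ exceeds $m$. It exists because $\kappa_{m'}(s_K)=m'$. Then the following hold.
\begin{itemize}
\item $\kappa-m\le4Rd_i$, because $\kappa_{m'}(s_{i-1})\le m$.
\item All faces of the minorant on $[m,\kappa]$ have slope at most $s_i$, by (G1).
\item The faces of the minorant on $[\kappa,m']$ form a union of elements of $\cC_{i+1},\ldots,\cC_K$, one from each, by (G2).
\end{itemize}
For fixed $\kappa$ and $m'$, the last two conditions involve disjoint sets of increments, all later than $m$. Sum their probabilities over $m'\ge\kappa$ and over $\kappa\in(m,m+4Rd_i]$, using \eqref{eq:Q} twice. Given $\xi_1,\ldots,\xi_m$, the expected number of good $m'>m$ is then at most
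\[
\sum_{i=1}^Ke^{\Lambda_{4Rd_i}(s_i)}\prod_{u>i}w_u\le4R\sum_{i=1}^Ke^{\Lambda_{d_i}(s_i)}\prod_{u>i}w_u\le2^{K+2}KR\,\E Z,
\]
where the last step uses \eqref{eq:w}. It follows that
\[
\E Z^2\le\E Z+2^{K+3}KR\,(\E Z)^2\le(2^K+2^{K+3}KR)(\E Z)^2 .
\]
By the Cauchy--Schwarz inequality, $\P\{Z>0\}$ is bounded below by a positive constant that does not depend on $n$.

A good time satisfies $m\le4KRn$ and $F_m\ge v-O(\sqrt L)$. In particular $m\ge F_m\to\infty$ as $n\to\infty$, by \eqref{eq:v} and $V_{n,K}\ge H_n$. Let $n$ run through a sequence along which $V_{n,K}/\log n$ tends to its upper limit. By Fatou's lemma, with positive probability good times exist for infinitely many of these $n$. By \eqref{eq:v} and Lemma~\ref{lem:01},
\[
F_+\ge\limsup_{n\to\infty}\frac{V_{n,K}}{\log n}-\frac6{\log R}-3\sqrt\delta .
\]
Let $R\to\infty$ and $\delta\to0$, and take the supremum over $K$.
\end{proof}

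\subsection{Proof of Theorem \ref{thm:slln}}

The series condition says that $c_-=1$. By Theorem~\ref{thm:general}, we need only show that it implies $c_+\le1$.

Fix $\delta\in(0,1)$ and take $n$ so large that $\delta L>\Sigma(1-\delta)+1$. Given an admissible plan of size $n$, let $i$ be the first index with $b_i>\delta L$, or $i:=K+1$ if there is none. The steps before $i$ satisfy $C_{i-1}\le\delta L$. By Lemma~\ref{lem:trim}(ii), they contribute at most $H_n+3\sqrt\delta L$ to the value.

If $i\le K$, the box $(d_i,n]\times(-\infty,s_{i-1}]$ has $\lambda$-measure at least $b_i>\Sigma(1-\delta)$. It therefore contains a point $(k,s)$ with $\Lambda_k(s)>(1-\delta)\log k$. Hence
\[
\sum_{u\ge i}a_u\le\Lambda_k((s,\infty))\le1+\delta\log k\le2\delta L .
\]
By \eqref{eq:young2} with $C=2L$ and $\theta=\log(1/\delta)$, the steps from $i$ onwards contribute at most $4L/\log(1/\delta)$. Letting $\delta\downarrow0$ gives $c_+\le1$.

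If $\xi$ is symmetric, then $\Lambda_k(0)=H_k/2$ and $\P\{S_k\le0\}=1/2$. So $\Sigma(c)=\infty$ for every $c>1/2$. \qed

\subsection{Proof of Theorem \ref{thm:stable}}

Adding a constant to $\xi$ does not change $F_n$, so in case (A) we assume that $\E\xi=0$.

\smallskip
\emph{Step 1: reduction to a scale-invariant measure.} In case (B), let $\nu$ be the limiting Cauchy law and put $\Lambda^*_d(I):=\nu(I)\log d$. In cases (A) and (C), put $\beta:=1/\alpha-1\ne0$ and
\[
\Lambda_d^*(I):=\int_0^{\log d}\Big((1-\rho)\mathbf 1_I(-e^{\beta w})+\rho\,\mathbf 1_I(e^{\beta w})\Big)\dd w .
\]
We claim that
\begin{equation}\label{eq:ideal}
\sup_{1\le d\le n,\ s}\,|\Lambda_d(s)-\Lambda_d^*(s)|=o(L).
\end{equation}
In case (B) this follows from the uniform convergence of distribution functions. In the other cases $A_k/k$ is regularly varying with index $\beta$. So, for every $\eps>0$, the slope $S_k/k$ lies in $[k^{\beta-\eps},k^{\beta+\eps}]$ with probability tending to $\rho$, and in the reflected interval with probability tending to $1-\rho$. For a given $s$, the $k\le n$ with $|s|\in[k^{\beta-\eps},k^{\beta+\eps}]$ have reciprocal sum at most $2\eps L/|\beta|+2$. This gives \eqref{eq:ideal}.

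Take a plan that is admissible for one of $\Lambda$ and $\Lambda^*$, and cap its factors at $R$. Passing to the other measure changes $a_i$, $b_i$, $C_i$ and the value by $o(L)$. Lemma~\ref{lem:trim}(ii) then restores admissibility at a cost of $o(L)$. Since $R$ is arbitrary, we may compute $c_+$ with $\Lambda^*$ in place of $\Lambda$.

When doing so we divide all masses by $L$ and put $t_i:=\log d_i/L\in[0,1]$. The problem then no longer depends on $n$. In cases (A) and (C), each \emph{scale} $t\in[0,1]$ carries mass $(1-\rho)\,\dd t$ at the slope $-n^{\beta t}$ and mass $\rho\,\dd t$ at the slope $n^{\beta t}$. Splitting a step into two steps with the same $d_i$ and $x_i$ changes neither admissibility nor the value. So, for upper bounds, we may assume that $0$ is one of the $s_i$, and speak of negative and positive steps.

\smallskip
\emph{Step 2: case \textup{(A)}.} Here $\beta<0$ and $0<\rho<1$. The slope $-n^{\beta t}$ increases with $t$. If a negative step has $a_i>0$, then all the mass at slopes up to $s_{i-1}$ has scale below $t_i$. So $b_i=0$, and hence $x_i=1$. The negative steps thus contribute at most $1-\rho$. For the positive steps, \eqref{eq:young2} with $A=\rho$, $C=1$ and $\theta=\log x_\rho$ gives the bound $\rho x_\rho$.

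Conversely, fix $J\in\N$. Let $s_j:=n^{\beta(1-(j-1)/J)}$ for $1\le j\le J$, and $s_{J+1}:=\infty$. Let $t_1:=1$ and $t_{j+1}:=1-(j-1)/J$. Then $a_1=1-\rho$, $a_{j+1}=\rho/J$ and $b_{j+1}=(j-1)/J$. Taking $x_1=x_2=1$ and all other factors equal to $x_\rho$ gives an admissible plan. Its value tends to $1-\rho+\rho x_\rho$ as $J\to\infty$.

We turn to $c_-$. By \eqref{eq:ideal}, $\Lambda_k(0)/\log k\to1-\rho$, and also $\P\{S_k\le0\}\to1-\rho>0$. So $\Sigma(c)=\infty$ for $c>1-\rho$. If $c<1-\rho$, then by \eqref{eq:ideal} there is $\eps>0$ such that, for large $k$, the inequality $\Lambda_k(s)\le c\log k$ forces $s\le-k^{\beta+\eps}$. Choose $p\in(1,\alpha)$ with $p(1/\alpha+\eps)>1$. The von Bahr--Esseen inequality $\E|S_k|^p\le2k\,\E|\xi|^p$ (see \cite{vBE}) shows that $\P\{S_k\le-k^{1/\alpha+\eps}\}$ decays like a power of $k$. Hence $\Sigma(c)<\infty$.

\smallskip
\emph{Step 3: case \textup{(B)}.} Put $u_i:=\nu((-\infty,s_i])$, so that $0=u_0<\cdots<u_K=1$. Then
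\[
a_i=(u_i-u_{i-1})\,t_i,\qquad b_i-b_{i-1}=u_{i-1}(t_{i-1}-t_i)\quad(i\ge2).
\]
Define an increasing bijection $\theta:(0,1)\to(0,\infty)$ and a function $v$ by
\[
\int_{\theta(u)}^\infty\frac{e^{-w}}w\,\dd w=-\log u,\qquad v(u):=\frac u{\theta(u)} .
\]
The integral equals $-\gamma-\log\theta+o(1)$ as $\theta\downarrow0$. Also $\theta'=\theta e^\theta/u$. Hence $v$ extends continuously to $[0,1]$, with
\[
v(0)=e^\gamma,\qquad v(1)=0,\qquad v'=-\frac{e^\theta-1}\theta .
\]

Regard an admissible plan as a pair of step functions $t(u)$ and $x(u)$, equal to $t_i$ and $x_i$ on $(u_{i-1},u_i]$. By \eqref{eq:young}, its value is at most
\begin{equation}\label{eq:dual}
\int_0^1\frac{t\,h(x)}{\theta}\,\dd u-\int_0^1t\,v'\,\dd u .
\end{equation}
We have $\int_0^ut\,h(x)\le b_i$ for $u\le u_i$, and $1/\theta$ decreases to $0$. Integration by parts therefore bounds the first integral in \eqref{eq:dual} by
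\[
\sum_{i\ge2}\frac{b_i-b_{i-1}}{\theta(u_{i-1})}=\sum_{i\ge2}v(u_{i-1})(t_{i-1}-t_i).
\]
By summation by parts, the second term in \eqref{eq:dual} equals $t_1v(0)$ minus this same sum. So the value is at most $t_1v(0)\le e^\gamma$.

Conversely, fix $0<p<q<1$. On $[p,q]$ let $x:=e^\theta$, and let $t$ solve $t(p)=1$, $-ut'=t\,h(x)$. The equality case of \eqref{eq:young} gives $(tv)'=-tx$. Hence
\[
\int_p^qt\,x\,\dd u=v(p)-t(q)v(q)\ge v(p)-v(q).
\]
Take one step on $(0,p]$ with $t=x=1$, and one step on $(q,1)$ with $t=t(q)$ and $x=1$. In between, take a fine partition of $[p,q]$ and use the values of $t$ and $x$ at left endpoints. Then $C_i$ and $b_i$ are Riemann sums for $\int t\,h(x)$ and $\int(-ut')$, which coincide. So $\max_i(C_i-b_i)^+\to0$ as the mesh tends to $0$. Lemma~\ref{lem:trim}(ii) gives $c_+\ge v(p)-v(q)$. Let $p\downarrow0$ and $q\uparrow1$.

For any $c>0$, choose $s\in\R$ with $\nu((-\infty,s])<c$. Then $\Lambda_k(s)\le c\log k$ for large $k$, while $\P\{S_k/k\le s\}$ has a positive limit. Thus $c_-=0$.

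\smallskip
\emph{Step 4: case \textup{(C)}.} Here $\beta>0$. Given an admissible plan, let $i$ be its last step with $a_i>0$. Put $\tau:=0$ if this step is negative, and $\tau:=t_i$ if it is positive. In the latter case all earlier positive steps only carry scales below $\tau$, because $n^{\beta t}$ increases with $t$. In both cases,
\[
\sum_ua_u\le1-\rho+\rho\tau,\qquad C_K=C_i\le b_i\le(1-\rho)(1-\tau).
\]
The resulting bound \eqref{eq:young2} is affine in $\tau$. Evaluating it at $\tau=0$ and $\tau=1$ gives
\[
c_+\le\frac{\max\{(1-\rho)e^\theta,\ e^\theta-1\}}{\theta}\qquad\text{for all }\theta>0 .
\]
Take $\theta=1$ if $\rho\le1/e$, take $\theta=\log(1/\rho)$ if $1/e<\rho<1$, and let $\theta\downarrow0$ if $\rho=1$. This gives the asserted values as upper bounds.

For the converse, let $\rho<1$ and $x:=e^\theta$ with $\theta$ as just chosen. Then $0<h(x)\le1$, so there is $\tau\in[0,1)$ with
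\[
(1-\rho+\rho\tau)\,h(x)=(1-\rho)(1-\tau).
\]
Note that $\tau=0$ if $x=e$. Let $\Delta:=(1-\tau)/J$. Put $s_j:=-n^{\beta(1-j\Delta)}$ for $1\le j\le J$, and $s_{J+1}:=\infty$. Put $t_j:=1-(j-1)\Delta$ for $1\le j\le J+1$, and let all factors equal $x$. Then
\[
a_j=(1-\rho)\Delta\quad(j\le J),\qquad a_{J+1}=\tau,\qquad b_j=(1-\rho)(j-1)\Delta .
\]
So $C_j\le b_j+\Delta$ for all $j$. Apply Lemma~\ref{lem:trim}(ii) and let $J\to\infty$. By the equality case of \eqref{eq:young},
\[
c_+\ge(1-\rho+\rho\tau)\,x=\frac{(1-\rho)x+\tau(\rho x-1)}{\theta}=\frac{(1-\rho)x}\theta,
\]
because either $\tau=0$ or $\rho x=1$. This matches the upper bound.

Finally, let $c\in(0,1)$. If $\rho<1$, put $\sigma_k:=-k^{\beta(1-c/2)}$. By \eqref{eq:ideal}, $\Lambda_k(\sigma_k)\le c\log k$ for large $k$, while $\P\{S_k/k\le\sigma_k\}\to1-\rho>0$. So $c_-=0$.

If $\xi$ is bounded from below, then $\rho=1$. By \eqref{eq:ideal}, there is $\eps\in(0,\beta)$ such that, for large $k$, the inequality $\Lambda_k(s)\le c\log k$ forces $s\le k^{\beta-\eps}$. For large $k$,
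\[
\P\{S_k\le k^{1/\alpha-\eps}\}\le\P\{\xi\le2k^{1/\alpha-\eps}\}^k\le\exp(-k^{\alpha\eps/2}).
\]
Hence $\Sigma(c)<\infty$, and $c_-=1$. \qed

\section{The case of increments with atoms}\label{sec:atoms}

If $\xi$ has atoms, several cycles may produce the same slope and merge into one face. The law of $F_n$ is then no longer universal. However, such coincidences are too rare to affect our results, which therefore cover the simple random walk as well.

\begin{theorem}\label{thm:atoms}
Theorems \ref{thm:general}, \ref{thm:slln} and \ref{thm:stable} hold for every nondegenerate law of $\xi$.
\end{theorem}

\begin{proof}
Let $(W_k)$ be an independent random walk with standard normal increments. For each $n$, the minorant of $(S_k+\eps W_k)_{k\le n}$ has the same vertex times for all sufficiently small $\eps>0$. Let $\tilde F_n$ be its number of faces. Give the chord from $j$ to $k$ the slope
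\[
\Big(\frac{S_k-S_j}{k-j},\ \frac{W_k-W_j}{k-j}\Big),
\]
and order $\R\times[-\infty,\infty]$ lexicographically. For small $\eps$ this is the order of the perturbed slopes.

The combinatorial fact behind \eqref{eq:Q} applies to the perturbed increments. So \eqref{eq:Q} holds with the measure $\tilde\lambda$ built from these two-component slopes, and $\tilde\lambda$ has no atoms. The proof of Theorem~\ref{thm:general} uses slopes only through their order, in the form of \eqref{eq:Q}, (G1), (G2) and the existence of quantiles. Thus the limit points of $\tilde F_n/\log n$ fill the interval $[\tilde c_-,\tilde c_+]$ defined from $\tilde\lambda$.

By the Kolmogorov--Rogozin inequality \cite[Chap.~III]{Petrov}, there is $M<\infty$ with $\sup_x\P\{S_k=x\}\le Mk^{-1/2}$ for all $k$. Hence the masses $\lambda_s:=\lambda(\N\times\{s\})$ are uniformly bounded, and
\[
\sum_s\lambda_s^2\le M\sum_{k,l\ge1}\frac1{kl\sqrt{\max(k,l)}}<\infty .
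\]
It follows that $|\tilde\Lambda_d(s,s')-\Lambda_d(s)|\le\lambda_s$ is bounded uniformly in $d$, $s$ and $s'$. This gives $\tilde c_-=c_-$ at once.

A plan for $\Lambda$ is also a plan for $\tilde\Lambda$, with slopes $(s_i,\infty)$. Conversely, take a plan for $\tilde\Lambda$, drop the second coordinates of its slopes, and delete the steps that become empty. For fixed $K$, this changes the $a_i$ and $b_i$ by $O(1)$. Lemma~\ref{lem:trim} then gives $\tilde c_+=c_+$.

It remains to compare $\tilde F_n$ with $F_n$. We have $\tilde F_n-F_n=\sum_s(N_s-1)^+$, where $N_s$ counts the perturbed faces whose slope has first coordinate $s$. Almost surely only the $s$ with $\lambda_s>0$ contribute. By \eqref{eq:Q}, the law of the perturbed faces at time $n$ is at most $e^{H_n}$ times the law of a Poisson process with intensity $\tilde\lambda$ restricted to lengths at most $n$. For that process the $N_s$ are independent Poisson variables with means at most $\lambda_s$. So, for each $\theta>0$, there is $M_\theta<\infty$ with $\E e^{\theta(N_s-1)^+}\le1+M_\theta\lambda_s^2$ for all $s$. Therefore, for every $\delta>0$,
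\[
\P\{\tilde F_n-F_n\ge\delta\log n\}\le e^{H_n}\,n^{-\theta\delta}\exp\Big(M_\theta\sum_s\lambda_s^2\Big).
\]
This is summable in $n$ for $\theta=3/\delta$. Hence $\tilde F_n-F_n=o(\log n)$ almost surely, and Theorem~\ref{thm:general} holds for $F_n$.

The proofs of Theorems~\ref{thm:slln} and~\ref{thm:stable} only evaluate $c_\pm$. They use continuity of the law just once, for symmetric $\xi$. There we now have $\Lambda_k(0)=H_k/2+O(1)$ and $\P\{S_k\le0\}\ge1/2$, which suffices.
\end{proof}

\end{document}
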